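# The revelation principle beyond expected utility: optimal message bounds, dominance, and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phade and Anantharam recovered the revelation principle for cumulative prospect theory (CPT) agents by letting the designer send messages before types are reported. Their theorem gives no bound on the message sets in terms of the environment, and it leaves dominant equilibrium with private messages open. For Bayes–Nash equilibrium and arbitrary preferences, we show that $\ell^N$ messages per player suffice, where $\ell$ is the number of allocations and $N$ the number of type profiles. Two CPT players can require $\ell^{(1-o(1))N}$ messages, and implementability is EXPTIME-complete. We also settle the open case. Under their definition of dominance the answer is no, and one part of their theorem needs correction. Under dominance against all opposing strategies the answer is yes, but implementability is undecidable even in one fixed environment.

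## 1. Setting and results

### The model

We use the model of [PA]. Players $i=1,\dots,n$ have finite type sets $\Theta_i$, and $A$ is a finite set of allocations. Put $\Theta=\prod_i\Theta_i$, $N=|\Theta|$ and $\ell=|A|$. A *rule* is a map $f:\Theta\to\Delta(A)$. Type $\theta_i$ evaluates lotteries by a function $W_i^{\theta_i}:\Delta(A)\to\mathbb R$.

In a *CPT environment*, each allocation induces a lottery on a finite outcome set $\Gamma_i$. Each type has a value function $v:\Gamma_i\to\mathbb R$ and strictly increasing weighting functions $w^\pm:[0,1]\to[0,1]$ fixing $0$ and $1$. Its utility is
$$W(\mu)=\int_0^\infty w^+\big(\Pr\nolimits_\mu(v>z)\big)\,dz-\int_0^\infty w^-\big(\Pr\nolimits_\mu(v<-z)\big)\,dz .$$
Expected utility (EU) is the case $w^\pm(p)=p$. Our constructions all have $v\ge0$, and we write $w=w^+$.

A *mechanism* has finite message sets $\Phi_i$, finite signal sets $\Psi_i$, a distribution $D\in\Delta(\Phi)$ and a map $h:\Phi\times\Psi\to\Delta(A)$. The profile $\phi\sim D$ is drawn independently of the types. Player $i$ sees $\phi_i$ and sends $\psi_i\sim\tau_i(\phi_i,\theta_i)$. The allocation is drawn from $h(\phi,\psi)$. The mechanism is *public* if all players receive the same message.

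In each equilibrium notion, every signal in the support of $\tau_i(\phi_i,\theta_i)$ must maximize $W_i^{\theta_i}$ of the resulting conditional law of the allocation. Messages of probability zero are ignored. The notions differ in what the opponents do.

- **Bayes–Nash.** They follow $\tau_{-i}$, and types have a common prior $F$. Types of probability zero are ignored.
- **Dominant.** They use any maps $s_j:\Phi_j\to\Psi_j$.
- **Belief-dominant.** They use any mixture of such profiles of maps.

The definitions of the last two notions in [PA] allow only *constant* maps $s_j$. We call those versions **blind**. For public mechanisms the distinction disappears.

An equilibrium *implements* $f$ if it induces $f(\theta)$ at every $\theta$ (at every $\theta\in\operatorname{supp}F$ in the Bayes–Nash case). It is *truthful* if $\Psi_i=\Theta_i$ and players always report their types.

### Previous results

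For EU players, every implementable rule is truthfully implementable without messages [My]. Karni and Safra [KS] showed that revelation can fail without EU. The best result I know for the present model is the main theorem of [PA]. It states that implementability implies truthful implementability for:

1. Bayes–Nash equilibrium;
2. dominant equilibrium, within public mechanisms;
3. blind belief-dominant equilibrium, both in general and within public mechanisms.

Its private-message construction uses $|\Phi_i||\Psi_i|^{|\Theta_i|}$ messages, a number that depends on the mechanism being replaced. The authors note that designing signal sets has thereby become designing message sets. They leave dominant equilibrium with private messages open.

Later work treats different models. Rivera Mora and Strack [RS] study dynamic mechanisms for one non-EU agent, and Attar et al. [ACMP] study private disclosures by competing principals. I know of no earlier environment-only message bound, exponential lower bound or complexity classification in the present model.

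### New results

**Theorem 1 (an asymptotically optimal revelation principle).**

(a) Let the utilities be arbitrary. If a mechanism implements $f$ in Bayes–Nash equilibrium, then $f$ is truthfully implementable with at most
$$\min\{\ell^N,\ |\Phi_i||\Theta_i||\Psi_i|\}$$
messages for each player $i$. It suffices to draw a deterministic rule secretly and send messages that are conditionally independent given that rule.

(b) Let $\ell\ge2$, $L=\lceil\log_\ell t\rceil$ and $t\ge L+3$. There is a CPT environment with $\ell$ allocations, two players with $t$ types each and a full-support prior, in which some Bayes–Nash implementable rule requires at least
$$\ell^{(t-L)(t-L-2)}=\ell^{\,N-O(\sqrt N\log N)}$$
messages for each player in every truthful implementation.

By (a), every implementation of the rule in (b), truthful or not, has $|\Phi_i||\Psi_i|\ge\ell^{(1-o(1))N}$.

**Theorem 2 (complexity).**

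(a) Suppose a CPT environment, prior and rule are given by rational tables, with continuous piecewise linear weighting functions. Deciding Bayes–Nash implementability is EXPTIME-complete. Hardness holds for two players with independent uniform types whose outcomes are the allocations themselves.

(b) Under the same three restrictions, there are instances with $O(m)$ types and allocations in which truthful implementation is possible but needs $2^m$ messages for one player. Every type is EU or uses Prelec's function $w(p)=\exp(-\sqrt{-\ln p})$.

For EU players, by contrast, implementability is a linear program of polynomial size.

**Theorem 3 (the open case).** Let the utilities be arbitrary.

(a) If $n\ge2$, every rule is implementable in blind belief-dominant equilibrium. The revelation principle fails for both blind notions, even for EU players. In particular, the private-message half of statement 3 above is false as stated.

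(b) The revelation principle holds for dominant and for belief-dominant equilibrium. If the original mechanism is public, the truthful one can be taken public with at most $N(\ell-1)+1$ messages.

**Theorem 4 (no message bound for dominance).** There are a single CPT environment, with two players and three types each, and a computable sequence of rational rules $f_1,f_2,\dots$ with the following properties.

- The rule $f_a$ is implementable in dominant equilibrium if and only if it is implementable in belief-dominant equilibrium.
- The set of such $a$ is undecidable.
- No computable function of $a$ bounds the number of messages needed to implement these rules truthfully.

The weighting functions in Theorems 1(b) and 4 are continuous but purpose-built. Theorem 4 uses the finiteness of mechanisms, which is also assumed in [PA].

## 2. Two tools

Fix a prior $F$. Let $IC_i$ be the set of rules $g$ such that, for every $\theta_i$ of positive probability, the report $r=\theta_i$ maximizes
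$$W_i^{\theta_i}\Big(\sum_{\theta_{-i}}F(\theta_{-i}\mid\theta_i)\,g(r,\theta_{-i})\Big).$$
Let $\Omega=A^\Theta$ be the set of deterministic rules. For a random $\omega\in\Omega$, the *posterior rule* of a message $\phi_i$ is $\theta\mapsto\operatorname{Law}(\omega(\theta)\mid\phi_i)$.

**Lemma 1.** A rule $f$ is truthfully Bayes–Nash implementable with message sets $\Phi_i$ if and only if there is a random $(\omega,\phi)\in\Omega\times\Phi$ such that $\omega(\theta)\sim f(\theta)$ on $\operatorname{supp}F$ and every posterior rule of every player $i$ lies in $IC_i$.

*Proof.* Given a mechanism, draw $\phi\sim D$, and then draw $\omega(\theta)\sim h(\phi,\theta)$ independently over $\theta$. Conversely, given $(\omega,\phi)$, set $D=\operatorname{Law}(\phi)$ and $h(\phi,\theta)=\operatorname{Law}(\omega(\theta)\mid\phi)$. In both cases the posterior rule is $E[h(\phi,\cdot)\mid\phi_i]$. Its membership in $IC_i$ is exactly the equilibrium condition. ∎

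**Lemma 2.** Assign to each type of each player a polynomial on $\Delta(A)$. There is a CPT environment in which each type's utility equals its polynomial up to an additive constant.

*Proof.* Consider one polynomial $Q$. Powers of linear forms span all polynomials, and $c\lambda^d=(c\lambda^d+K\lambda)+K(-\lambda)$. Taking $K$ large gives
$$Q=\sum_{k=1}^m\varphi_k\circ\lambda_k,$$
where $\lambda_k$ is affine and $\varphi_k$ is continuous and strictly increasing on a nondegenerate compact interval $I_k\supseteq\lambda_k(\Delta(A))$. After increasing affine changes of variable, we may assume that $I_1<\dots<I_m$ are disjoint subintervals of $(0,1)$.

On $I_k$ put $w=(\varphi_k-c_k)/d_k$, choosing $c_k$ and $d_k>0$ so that $w$ fixes both endpoints. Elsewhere put $w(p)=p$. Take outcomes $\gamma_1,\dots,\gamma_{m+1}$ with $v(\gamma_k)=\sum_{j=k}^m d_j$. Let allocation $a$ give the set $\{\gamma_1,\dots,\gamma_k\}$ probability $\lambda_k(\delta_a)$. Then
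$$W(\mu)=\sum_k d_k\,w(\lambda_k(\mu))=Q(\mu)-\sum_k c_k .$$
For several types, take the product of their outcome sets and lotteries, and let each type value only its own coordinate. ∎

## 3. Proof of Theorem 1

### The upper bound

As in [PA], we first move the players' randomization into their messages. We save messages by coupling the types.

Fix $i$ and $\phi_i$. For each $\theta_i$, cut $[0,1)$ into consecutive intervals of lengths $\tau_i(\psi_i\mid\phi_i,\theta_i)$. The common refinement of these partitions has at most $|\Theta_i||\Psi_i|$ cells. A uniform point selects a cell, and hence a map $s_i:\Theta_i\to\Psi_i$ with $s_i(\theta_i)\sim\tau_i(\phi_i,\theta_i)$.

Use independent points for different players, and send $(\phi_i,s_i)$ to player $i$. On reports $r$, apply $h(\phi,(s_i(r_i))_i)$. Truthful play induces $f$. Against truthful opponents, report $r_i$ yields the lottery that signal $s_i(r_i)$ yielded originally. Since $s_i(\theta_i)$ was optimal, truth is optimal.

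Next take $(\omega,\phi)$ from Lemma 1 for this truthful mechanism, and let $\rho=\operatorname{Law}(\omega)$. We use the splitting argument familiar from [AM, KG]. For each $i$, $\rho$ is an average of player $i$'s posteriors on $\Omega$. By Carathéodory's theorem,
$$\rho=\sum_k\lambda_{ik}\rho_{ik},\qquad\lambda_{ik}>0,$$
using at most $|\Omega|=\ell^N$ of those posteriors.

Draw $\omega\sim\rho$. Independently for each $i$, send message $k$ with probability $\lambda_{ik}\rho_{ik}(\omega)/\rho(\omega)$. The resulting posterior is $\rho_{ik}$, so Lemma 1 applies. No message set has grown, and (a) follows. ∎

Let $\mathcal C_i\subseteq\Delta(\Omega)$ consist of the distributions whose marginals form a rule in $IC_i$. The proof also shows that
$$f\text{ is implementable}\iff\text{some }\rho\in\bigcap_i\operatorname{co}\mathcal C_i\text{ has marginals }f\text{ on }\operatorname{supp}F.\tag{1}$$
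A similar intersection of convex hulls describes mediated correlated equilibria in [PA2].

### The lower bound

Let $A=\{0,\dots,\ell-1\}$. View a rule as a $t\times t$ matrix of lotteries, with rows indexed by player 1's reports.

Choose $t$ distinct words in $A^L$, called *tags*, whose first $L$ members are the rows of the identity matrix. Put the $r$th tag at the start of row $r$ and at the start of column $r$. This is consistent because the identity matrix is symmetric. Let $\mathcal G$ be the set of rules with these point masses in their first $L$ rows and columns.

**Lemma 3.** For each $r$, let $R_r$ be a finite set of $r$th rows of members of $\mathcal G$. For each $c$, let $C_c$ be a finite set of $c$th columns. There are CPT preferences and a full-support prior such that, for $g\in\mathcal G$:

- $g\in IC_1$ if and only if row $r$ of $g$ lies in $R_r$ for every $r$;
- $g\in IC_2$ if and only if column $c$ of $g$ lies in $C_c$ for every $c$.

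*Proof.* Let $\pi$ be the probability vector with $\pi_c\propto\eta^c$, where $0<\eta\le1/3$. For $z\in\Delta(A)^t$ put $\bar z=\sum_c\pi_cz_c$. Avoiding finitely many values of $\eta$ makes $z\mapsto\bar z$ injective on each $R_r$ and each $C_c$. If the tags of $z$ and $z'$ first differ at position $c$, then
$$\|\bar z-\bar z'\|_1\ge2\pi_c-2\sum_{c'>c}\pi_{c'}\ge\pi_t .$$
Choose $\delta>0$ so that $8\delta$ is smaller than $\pi_t$ and than $\|\bar z-\bar z'\|_1$ for any distinct members of the same $R_r$ or $C_c$. Set
$$F(r,c)=(1-\delta)\pi_r\pi_c+\delta\pi_r\mathbf 1\{r=c\}.$$

When type $j$ selects a row $z$, she faces the lottery $T_jz=(1-\delta)\bar z+\delta z_j$, which is within $2\delta$ of $\bar z$. So for fixed $j$ the compact sets
$$K_{jr}=\{T_jz:\ z\text{ is the $r$th row of a member of }\mathcal G\}$$
are pairwise disjoint. By Stone–Weierstrass, some polynomial $q_j$ is negative on $K_{jj}$ and positive on all other $K_{jr}$. Using Lemma 2, give type $j$ the utility
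$$W^j(\mu)=q_j(\mu)\prod_r\prod_{y\in R_r}\|\mu-T_jy\|_2^2 .$$
On $\mathcal G$, truth has value at most $0$ and every lie has value at least $0$. Hence truth is optimal exactly when all $t$ values vanish. By disjointness, this means that $T_jz\in T_jR_r$ for every $r$, where $z$ is row $r$.

Fix $r$ and suppose this holds for every $j$, say $T_jz=T_jy^j$ with $y^j\in R_r$. Each $\bar y^j$ is within $4\delta$ of $\bar z$, so all the $y^j$ equal a single $y$. Averaging the equations with weights $\pi_j$ gives $\bar z=\bar y$. Then $z_j=y_j$ for every $j$, so $z\in R_r$. The converse is immediate, and player 2 is treated symmetrically. ∎

Put $u=t-L$ and $k=u-2$. In the untagged $u\times u$ block, row $r\in\{1,\dots,u\}$ will hold two control bits $e_{2r-1},e_{2r}$ and a word $X_r\in A^k$.

List $A^k$ in Gray code order, so that consecutive words differ in one position. Let $\mathcal B_1$ be the partition pairing words $(1,2),(3,4),\dots$, and let $\mathcal B_0$ pair $(2,3),(4,5),\dots$. Leftover words form singletons.

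Define a reference scheme as follows.

- Draw $X=(X_1,\dots,X_u)$ uniformly.
- Independently, draw $S\in\{0,\dots,2u\}$ with $\Pr(S=s)=3^{-s}$ for $s\ge1$. Put $e_s=\mathbf 1\{S=s\}$. Together with the tags, this defines $\omega$.
- Player 2 learns $X$.
- Player 1 learns $S$ and $X$, except that if $S\in\{2r-1,2r\}$, her knowledge of $X_r$ is limited to its block in $\mathcal B_{S\bmod2}$.

Let $f(\theta)=\operatorname{Law}(\omega(\theta))$. Apply Lemma 3 to the rows of player 1's posterior rules and the columns of player 2's. By Lemma 1, $f$ is truthfully implementable.

Now take any truthful implementation of $f$, in the form given by Lemma 1. Since $F$ has full support, $\omega$ carries the tags almost surely, so all posterior rules lie in $\mathcal G$. Read $e$ and $X$ off $\omega$. Lemma 3 gives two facts.

**(i)** The message $\phi_2$ determines $X$, and $\Pr(e_s=1\mid\phi_2)=3^{-s}$. Hence $\Pr(e_s=1\mid X)=3^{-s}$.

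**(ii)** The message $\phi_1$ determines $e$. If $e_{2r-1}=e_{2r}=0$, it determines $X_r$. If $e_s=1$ with $s\in\{2r-1,2r\}$, then given $\phi_1$ the word $X_r$ is uniform on a block of $\mathcal B_{s\bmod2}$.

In the last assertion, the coordinate marginals determine the law because at most one coordinate is random.

Let $x$ be a possible value of $X$, and let $s\in\{2r-1,2r\}$. By (i),
$$\Pr(e_s=1\text{ and }e_{s'}=0\text{ for all }s'>s\mid X=x)\ \ge\ 3^{-s}-\sum_{s'>s}3^{-s'}>0 .$$
Take a message $\phi_1$ that occurs with this event and with $X=x$. By (ii), it fixes $X_{>r}=x_{>r}$ and makes $X_r$ uniform on the block of $x_r$. So the support of $(X_r,X_{>r})$ is closed under moving $x_r$ within a block of either partition. These moves connect $A^k$. By downward induction on $r$, $X$ takes all $\ell^{uk}$ values.

By (i), player 2 needs $\ell^{uk}$ messages. Also $\Pr(e=0\mid X=x)>1/2$ for every $x$, and on the event $e=0$ the message $\phi_1$ determines $X$. So player 1 needs $\ell^{uk}$ messages too. ∎

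## 4. Proof of Theorem 2

### Membership in EXPTIME

The inequalities defining $\mathcal C_i$ are linear in polynomially many terms $w^\pm(\lambda(\rho))$, with each $\lambda$ linear. Choosing a linear piece of the weighting function for each term expresses $\mathcal C_i$ as a union of exponentially many rational polytopes.

Now $\rho\in\operatorname{co}\mathcal C_i$ means that the probability vector $\rho$ is a sum of nonnegative vectors, one for each polytope, each satisfying that polytope's homogenized inequalities. Since $f$ is given as a table, $\ell^N$ is at most exponential in a polynomial of the input size. So (1) is a linear program of exponential size, and it can be solved in exponential time.

### Encoding constraints on beliefs

A *bit system* consists of a finite set $J$ and two sets $P_1,P_2\subseteq[0,1]^J$. Each $P_i$ is defined by finitely many *tests* of two kinds: rational linear inequalities, and integrality conditions $p_j\in\{0,1\}$.

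A *solution* is a finitely valued random triple $(Z,\phi_1,\phi_2)$ with $Z\in\{0,1\}^J$ and $E[Z\mid\phi_i]\in P_i$ almost surely. If $P_i$ includes the integrality test for $j$, we say that player $i$ *knows* bit $j$. In that case $Z_j=E[Z_j\mid\phi_i]$ almost surely.

**Lemma 4.** From a bit system one can construct, in polynomial time, an instance satisfying the restrictions of Theorem 2(a) that is implementable if and only if the system has a solution. The numbers of types and allocations are linear in the number of bits and tests. A truthful implementation yields a solution with no more messages. Apart from rationality of the data, the construction also works with Prelec's function.

*Proof.* We first make two normalizations.

Add a bit $b$ known to both players. Replace each inequality $\lambda(p)\le c$ by
$$\lambda(p)\le c+Mb,\qquad\lambda(\mathbf 1-p)\le c+M(1-b),$$
where $M\ge\max_{p\in[0,1]^J}\lambda(p)-c$. Given an old solution, announce an independent fair bit $b$, and flip all old bits if $b=1$. This gives a new solution in which all bits have mean $1/2$. Given a new solution, condition on a value of $b$ and undo the flip. This gives an old solution with no more messages.

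Next, for each bit $j$ known to player $i$, add a twin $j'$ and add the equation $p_{j'}=p_j$ to $P_i$. Solutions extend by copying the bit.

Let $T$ be the set of all tests of both players. Give each player the type set $\{0\}\sqcup J\sqcup T$, with independent uniform types, each of probability $\varepsilon$. The allocations are $o$, $s$, and $a^i_{jb}$ for $i\in\{1,2\}$, $j\in J$, $b\in\{0,1\}$. Define $f$ as follows:

- $f(0,j)$ is uniform on $\{a^1_{j0},a^1_{j1}\}$, for $j\in J$;
- $f(j,0)$ is uniform on $\{a^2_{j0},a^2_{j1}\}$, for $j\in J$;
- $f(k,k)=s$ for $k\in T$;
- $f=o$ elsewhere.

A random $\omega$ with these marginals amounts to two vectors $Z^1,Z^2$ of fair bits, read from row $0$ and column $0$. Fix a message of player $i$, and put $p=E[Z^i\mid\phi_i]$ and $q=E[Z^{3-i}\mid\phi_i]$. We now specify her types. All values not mentioned are $0$.

*Type $j\in J$* is EU, with $v(a^1_{j1})=v(a^2_{j1})=1$. Truth gives $\varepsilon q_j$, report $0$ gives $\varepsilon p_j$, and other reports give $0$. Her constraint is $q_j\ge p_j$.

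*A linear test of $P_i$* can be written, after adding constants to both sides, as
$$\sum_j\big(\alpha_{j1}p_j+\alpha_{j0}(1-p_j)\big)\le c,\qquad\alpha_{jb},c\ge0 .$$
Its type is EU, with $v(a^i_{jb})=\alpha_{jb}$ and $v(s)=c$. Reports in $T$ give $\varepsilon c$, reports in $J$ give $0$, and report $0$ gives $\varepsilon$ times the left side. Her constraint is the test.

*The integrality test for $j$ in $P_i$* uses any weighting function $w$ that is concave on $[0,2\varepsilon]$ and not affine on $[0,\varepsilon]$. The piecewise linear function through $(0,0)$, $(\varepsilon/2,\varepsilon)$, $(1,1)$ qualifies. So does Prelec's function, which is strictly concave on $[0,1/e]$, since there are at least six types. Put
$$v(a^i_{j1})=v(s)=w(2\varepsilon),\qquad v(a^i_{j0})=v(a^i_{j'0})=w(\varepsilon).$$
Reports in $T$ give $w(\varepsilon)w(2\varepsilon)$, and reports in $J$ give $0$. The linear tests force $p_{j'}=p_j$, so report $0$ gives
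$$\big(w(2\varepsilon)-w(\varepsilon)\big)\,w(\varepsilon p_j)+w(\varepsilon)\,w(2\varepsilon-\varepsilon p_j).$$
This function of $p_j$ is concave and not affine, and it equals $w(\varepsilon)w(2\varepsilon)$ at both endpoints. It is therefore strictly larger on $(0,1)$. Her constraint is $p_j\in\{0,1\}$.

Thus the posterior rule lies in $IC_i$ exactly when $p\in P_i$ and $q\ge p$. A solution with fair bits gives an implementation by taking $Z^1=Z^2=Z$.

Conversely, if $f$ is implementable, it is truthfully implementable by Theorem 1(a). In a truthful implementation $Eq=Ep$, so $q=p$ almost surely, for both players. Hence $(Z^1,\phi_1,\phi_2)$ is a solution. ∎

### Part (b)

Take bits $x_j,y_j,e_j$ for $1\le j\le m$.

- Player 1 knows $e$ and $y$. Her posterior means satisfy $\sum_je_j=1$ and $x_j=y_j+e_j/2$.
- Player 2 knows $x$. Her posterior mean of each $e_j$ is $1/m$.

To obtain a solution, let $x$ be uniform, let $e$ be an independent uniform unit vector, and put $y_j=x_j(1-e_j)$. Send $(e,y)$ to player 1 and $x$ to player 2.

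In any solution, each possible value of $x$ occurs together with $e_j=1$, for every $j$. Player 1 then knows every coordinate of $x$ except $x_j$, whose posterior mean is $1/2$. So the support of $x$ is closed under flipping any coordinate, and player 2 needs $2^m$ messages. Lemma 4 finishes the proof. ∎

### Hardness

Every language in EXPTIME is decided by an alternating Turing machine in polynomial space [CKS]. Fix such a machine, with one tape and a unique accepting configuration $c_{\rm acc}$. Let each halting configuration be its own only successor. For a given input, let $c_0$ be the initial configuration. Let $K$ be an odd bound on the running time, with polynomially many digits.

Form a directed graph on the pairs $(c,\tau)$, where $c$ is a configuration and $0\le\tau\le K$. Its arcs are $(c,\tau)\to(c',\tau+1)$ for $\tau<K$ and successors $c'$ of $c$, together with $(c_{\rm acc},K)\to(c_0,0)$. The graph is bipartite by the parity of $\tau$. Its total degree is at most a constant $d$. Vertices are encoded in $\{0,1\}^m$ for polynomial $m$, and their neighbours (in either direction) can be listed in polynomial time.

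Call a set of neighbours of $(c,\tau)$ *adequate* if it contains an out-neighbour and, when $c$ is universal, contains all out-neighbours. Call a nonempty vertex set $V$ *closed* if, for each $x\in V$, the neighbours of $x$ in $V$ form an adequate set.

*A closed set exists if and only if the machine accepts.* If it accepts, take all $(c,\tau)$ such that $c$ accepts within $K-\tau$ steps. Conversely, backward induction on $\tau$ shows that every member of a closed set has this property. Following arcs within the set reaches $(c_{\rm acc},K)$ and then $(c_0,0)$.

We now build a bit system. Player 1 knows:

- a word $X\in\{0,1\}^m$ and all products $X^\alpha$ of at most $d$ of its bits;
- $d$ bits selecting a set $U_1$ of neighbours of $X$;
- all gate values of a polynomial-size circuit with input $(X,U_1)$.

The circuit checks that $X$ is an even vertex and that $U_1$ is adequate. It also computes in binary the integers $\frac{d!}{|U_1|}\sum_{y\in U_1}y^\alpha$ for $|\alpha|\le d$. Products, gates and acceptance by the circuit are enforced by linear inequalities on known bits. For example, $z=xy$ is enforced by $z\le x$, $z\le y$ and $z\ge x+y-1$.

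Player 2 has the same data for an odd vertex $Y$ and a set $U_2$. Finally, impose
$$E[Y^\alpha\mid\phi_1]=\frac1{|U_1|}\sum_{y\in U_1}y^\alpha,\qquad E[X^\alpha\mid\phi_2]=\frac1{|U_2|}\sum_{x\in U_2}x^\alpha\qquad(|\alpha|\le d).\tag{2}$$
These tests are linear, because the right sides are linear in the circuit outputs.

Given a closed set, draw a uniform edge $(X,Y)$ of the undirected graph it induces. Send $X$ to player 1 and $Y$ to player 2, and let $U_1,U_2$ be their neighbourhoods in the set. This is a solution.

Conversely, take a solution and condition on $\phi_1$. By (2), every polynomial of degree at most $d$ has the same mean under $Y$ as under the uniform law on $U_1$. Apply this to the product of Hamming distances $\prod_{y\in U_1}\operatorname{dist}(Y,y)$. It follows that $Y\in U_1$ almost surely. Omitting one factor then shows that each $y\in U_1$ has positive probability. The same holds for player 2, so the possible values of $X$ and $Y$ form a closed set. Lemma 4 completes the reduction. ∎

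## 5. Proof of Theorem 3

**(a)** We use a one-time pad. Identify $A$ with $\mathbb Z_\ell$, and send independent uniform messages $\phi_i\in\mathbb Z_\ell$. A signal is a pair $(r_i,k_i)\in\Theta_i\times\mathbb Z_\ell$. The mechanism draws $a\sim f(r)$ and outputs
$$a+\sum_i(k_i-\phi_i).$$
The strategies "send $(\theta_i,\phi_i)$" induce $f$. If the opponents' signals are independent of their messages, the output is uniform whatever player $i$ sends. So every strategy is blind belief-dominant, and hence blind dominant.

Now let $A=\Theta_1=\{0,1\}$. Let player 1 be EU, with value $1$ for the allocation equal to her type and $0$ for the other. Take $f(\theta)=1-\theta_1$. Suppose truth were blind dominant in a mechanism implementing $f$. Averaging player 1's incentive constraint over $\phi_1$ would give
$$0=W_1^{\theta_1}(f(\theta))\ge W_1^{\theta_1}(f(1-\theta_1,\theta_{-1}))=1,$$
a contradiction. So $f$ is not truthfully implementable under either blind notion.

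The step that fails in [PA, Appendix A] replaces the opponents' simulated signals by their marginal distribution $G_{-i}$. This discards their correlation with $\phi_{-i}$, on which $h$ depends.

**(b)** Let $\tau$ be a dominant or belief-dominant equilibrium implementing $f$. Independently of $\phi$, draw complete tables $\sigma_i:\Phi_i\times\Theta_i\to\Psi_i$, with independent entries $\sigma_i(\phi_i,\theta_i)\sim\tau_i(\phi_i,\theta_i)$. Announce *all* the tables, so that player $i$ receives $(\phi_i,\sigma)$. On reports $r$, apply
$$h\big(\phi,(\sigma_i(\phi_i,r_i))_i\big).$$
Truthful play induces $f$.

Fix $\sigma$. Opposing reporting maps $r_j(\phi_j,\sigma)$ produce the deterministic signal maps
$$s_j(\phi_j)=\sigma_j\big(\phi_j,r_j(\phi_j,\sigma)\big).$$
Mixtures of reporting maps produce mixtures of signal maps. Player $i$'s belief about $\phi_{-i}$ is unchanged, so report $r_i$ gives her the lottery that signal $\sigma_i(\phi_i,r_i)$ gave against $s_{-i}$. Since $\sigma_i(\phi_i,\theta_i)\in\operatorname{supp}\tau_i(\phi_i,\theta_i)$, truth is optimal.

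If the original mechanism is public, so is the new one. Then $f$ is an average of rules, in each of which truth is dominant (respectively, belief-dominant). The set of rules has dimension $N(\ell-1)$, so by Carathéodory's theorem $N(\ell-1)+1$ of them suffice. ∎

## 6. Proof of Theorem 4

### Encoding polynomial equations

Let $G_1,G_2$ be finite lists of rational polynomials in $(u_1,u_2)\in\mathbb R^d\times\mathbb R^d$. Let $P$ be a list of $k$ monomials in $u_1$. For $c\in[0,1]^k$, a *$c$-solution* is a finitely valued random pair $(U_1,U_2)$ such that
$$E[G_i(U_1,U_2)\mid U_i]=0\quad(i=1,2),\qquad E\,P(U_1)=c .$$
An almost sure polynomial equation can be imposed by including its square in $G_1$.

**Lemma 5.** Given $G_1,G_2,P$, there is a two-player CPT environment with three types each, whose utilities are rational polynomials up to constants, and a rational affine family of rules $f_c$ such that:

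1. if there is a $c$-solution with values in $[0,1]^{2d}$, then $f_c$ is truthfully implementable in belief-dominant equilibrium;
2. if $f_c$ is truthfully implementable in dominant equilibrium, then there is a $c$-solution.

*Proof.* Choose $p\ge2$ at least as large as all degrees in $G_1,G_2$. Consider vectors $\xi\in\mathbb R^q$ with coordinates
$$\sigma,\qquad\xi^i_\alpha\ \ (i=1,2;\ \alpha\in\mathbb N^d,\ 1\le|\alpha|\le p),\qquad z\in\mathbb R^k .$$
Write $\xi^i_0=\sigma$ and $u_i(\xi)=\sigma\cdot(\xi^i_\alpha)_{|\alpha|=1}$.

Let $H_i(\xi)$ be the sum of the squares of the following expressions:

- $\sigma^2-1$;
- $\xi^i_\alpha-\sigma\,u_i(\xi)^\alpha$, for every $\alpha$;
- for $i=1$ only, the components of $z-P(u_1(\xi))$.

Obtain $\hat G_i$ from $G_i$ by replacing each monomial $u_1^\alpha u_2^\beta$ by $\xi^1_\alpha\xi^2_\beta$, and put $Q_i=\|\hat G_i\|_2^2$. Let $C$ be a rational Lipschitz constant for $Q_1$ and $Q_2$ on $[-1,1]^q$ in the sup norm.

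Let $B$ be the vertex set of a rational simplex in $\mathbb R^q$ containing this cube. Identify $\Delta(B)$ with the simplex, and let $A=B\sqcup\{o\}$. For $\mu\in\Delta(A)$ put $m=1-\mu(o)$ and $\xi=\sum_{b\in B}\mu(b)\,b$. Using Lemma 2, give the types $0,1,2$ of player $i$ the utilities
$$W_i^0=0,\qquad W_i^1=m^{1+\deg H_i}\,H_i(\xi/m),\qquad W_i^2=m\big(Q_i(\xi)-C(1-m)\big).$$
These are polynomials in $\mu$, and they vanish at $\delta_o$.

Let $f_c(0,0)\in\Delta(B)$ be the point with $z=c$ and all other coordinates $0$. Let $f_c=\delta_o$ at all other profiles.

A mechanism whose truthful play induces $f_c$ outputs $o$ unless both reports are $0$. It is therefore described by its messages and the random point $\nu=h(\phi,(0,0))\in\Delta(B)$, which has mean $f_c(0,0)$.

Types $1$ and $2$ get value $0$ from every nonzero report. Suppose the opponent reports $0$ with probability $\beta=\beta(\phi_{-i})$. Then report $0$ gives the lottery with
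$$m=E[\beta\mid\phi_i],\qquad\xi=E[\beta\nu\mid\phi_i].\tag{3}$$
Dominance says that $W_i^1\le0$ and $W_i^2\le0$ at (3) for all $\{0,1\}$-valued $\beta$. Belief-dominance says the same for all $[0,1]$-valued $\beta$. Write $\bar\nu_i=E[\nu\mid\phi_i]$.

*Statement 1.* Draw an independent fair sign $\sigma$, and send $\phi_i=(\sigma,U_i)$. Let $\nu$ have coordinates $\sigma$, $\sigma U_i^\alpha$ and $P(U_1)$. Then $\nu$ lies in the cube and has mean $f_c(0,0)$.

We have $H_i(\nu)=0$, and $\phi_i$ determines every coordinate on which $H_i$ depends. So $W_i^1=0$ at (3).

Since $\hat G_i$ is bilinear in $(\xi^1,\xi^2)$ and $\phi_i$ determines $\xi^i$, we have $\hat G_i(\bar\nu_i)=E[G_i\mid U_i]=0$. In (3), $\xi$ lies in the cube and $\|\xi-\bar\nu_i\|_\infty\le1-m$. Hence $Q_i(\xi)\le C(1-m)$, and $W_i^2\le0$.

*Statement 2.* Taking $\beta$ to be the indicator of a single opposing message gives $H_i(\nu)=0$ almost surely. Taking $\beta\equiv1$ gives $H_i(\bar\nu_i)=Q_i(\bar\nu_i)=0$. Put $U_i=u_i(\nu)$. Then $\nu$ has coordinates $\sigma=\pm1$, $\sigma U_i^\alpha$ and $P(U_1)$.

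The equation $H_i(\bar\nu_i)=0$ first gives $E[\sigma\mid\phi_i]=\pm1$, so $\phi_i$ determines $\sigma$. Its terms with $|\alpha|=2$ then give
$$E[U_{ij}^2\mid\phi_i]=E[U_{ij}\mid\phi_i]^2$$
for each coordinate $j$, so $\phi_i$ determines $U_i$. By bilinearity, $E[G_i\mid\phi_i]=\hat G_i(\bar\nu_i)=0$, and hence $E[G_i\mid U_i]=0$. Finally, $E\nu=f_c(0,0)$ gives $E\,P(U_1)=c$. ∎

### Reduction from Hilbert's tenth problem

By the Davis–Putnam–Robinson–Matiyasevich theorem [D], there is an integer polynomial $R$ such that
$$\mathcal H=\{a\ge1:\ R(a,k_1,\dots,k_m)=0\text{ for some positive integers }k_1,\dots,k_m\}$$
is undecidable. For $x,x'\in\mathbb R^{m+1}$, with coordinates indexed from $0$, define the polynomials
$$\tilde R(x)=(x_0\cdots x_m)^{\deg R}\,R(1/x_0,\dots,1/x_m),$$
$$S(x,x')=\prod_{j=1}^m\Big[(x_j-x_j'-x_jx_j')^2+\sum_{0\le l\le m,\ l\ne j}(x_l-x_l')^2\Big].$$

Let $\Lambda_a$ be the set of points $(1/a,1/k_1,\dots,1/k_m)$ with positive integers $k_j$. Then $a\in\mathcal H$ exactly when $\tilde R$ has a zero in $\Lambda_a$. For $x\in\Lambda_a$, we have $S(x,x')=0$ exactly when $x'$ arises from $x$ by increasing one $k_j$ by $1$. Call such an $x'$ a *successor* of $x$.

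Let $U_i=(X_i,X_i^-,X_i^+,s_i)$ consist of three vectors in $\mathbb R^{m+1}$ and a scalar. For $i=1,2$ and $j=3-i$, impose
$$\tilde R(X_i)\,S(X_i,X_i^+)=0,\tag{4}$$
$$\|X_j-X_i^-\|_2^2\,\|X_j-X_i^+\|_2^2=0,\qquad E[\,3X_j-2X_i^--X_i^+\mid U_i\,]=0,\tag{5}$$
$$s_1\sum_{l=1}^m(X_{1,l}-1)^2=0,\qquad E\big(s_1,\ X_{1,0},\ X_{1,0}^2\big)=c(a):=\big(\tfrac12,\tfrac1a,\tfrac1{a^2}\big).\tag{6}$$
Equations without an expectation hold almost surely. Only $c(a)$ depends on $a$, so Lemma 5 gives one fixed environment. Let $f_a$ be the rule it assigns to $c(a)$.

*If there is a solution, then $a\in\mathcal H$.* By (6), $X_{1,0}=1/a$ almost surely, and $X_1=(1/a,1,\dots,1)$ with positive probability. By (5), given $U_i$, the event $X_j=X_i^+$ has probability at least $1/3$.

Among the finitely many points of $\Lambda_a$ taken by $X_1$ or $X_2$, choose one that maximizes $\sum_lk_l$. If it were not a zero of $\tilde R$, then by (4) one of its successors would also be taken. This would contradict maximality.

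*If $a\in\mathcal H$, then there is a solution in the unit cube.* Take a path of successors $z^0,\dots,z^r$ from $(1/a,1,\dots,1)$ to a zero of $\tilde R$. Put $s_2=0$. If $r=0$, let all six vectors equal $z^0$ and let $s_1=1/2$.

Otherwise, draw the edge $\{z^{l-1},z^l\}$ with probability proportional to $2^{-l}$, for $1\le l\le r$. Let $X_1$ be its endpoint of even index and $X_2$ its endpoint of odd index. When $X_i=z^l$, put $X_i^\pm=z^{l\pm1}$, with the conventions $z^{-1}=z^1$ and $z^{r+1}=z^{r-1}$.

Equation (4) holds by construction. At an interior vertex the backward and forward edges have conditional probabilities $2/3$ and $1/3$, and at an endpoint $X_j=X_i^-=X_i^+$. So (5) holds. The first edge has probability $p_1>1/2$. Put $s_1=1/(2p_1)$ when $X_1=z^0$, and $s_1=0$ otherwise. This gives (6).

We can now conclude. If $a\in\mathcal H$, Lemma 5 implements $f_a$ in belief-dominant equilibrium, and hence in dominant equilibrium. If $f_a$ is implementable in dominant equilibrium, it is truthfully implementable by Theorem 3(b). Lemma 5 then gives a solution, so $a\in\mathcal H$. This proves the first two assertions of Theorem 4.

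For a given number of messages, truthful implementability of $f_a$ under either notion is a first-order sentence over the reals with rational coefficients. Such sentences are decidable by Tarski's theorem [T]. A computable bound on the number of messages would therefore decide $\mathcal H$, which is impossible. ∎
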